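# The Alladi–Schur theorem for every multiplicity bound: a refined bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews refined the Alladi–Schur theorem, and Alamoudi proved the refinement bijectively. We extend the theorem, with a bijective proof, to partitions into odd parts occurring fewer than $k$ times, for every $k\ge3$. The Schur side is defined by difference conditions that involve at most $2k-3$ consecutive parts. Our bijection also carries an additional statistic. For $k=3$ it shows that the number of odd parts of a Schur partition corresponds to the number of odd-length runs of an Alladi partition.

## 1. Introduction

### Known results

A *Schur partition* has parts differing by at least 3 and contains no pair $3j,3j+3$. An *Alladi partition* has odd parts, each occurring at most twice. Alladi observed that the two classes are equinumerous. Andrews [3] proved that the Alladi partitions of $n$ with $m$ parts are equinumerous with the Schur partitions of $n$ satisfying
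$$\#\{\text{odd parts}\}+2\,\#\{\text{even parts}\}=m.$$

Alamoudi [1] gave a recursive bijection for this. It also matches the number of 1's in the Alladi partition with
$$[1\in\lambda]+[4\in\lambda]+2[2\in\lambda]\tag{1}$$
in the Schur partition $\lambda$. Kurşungöz [10] and Andrews, Chern and Li [6] found series that count the odd and even parts of Schur partitions separately; see also [2]. To my knowledge, no matching statistic on Alladi partitions has been given.

For odd parts occurring fewer than $k$ times, Andrews [4] found an overpartition analogue of his refinement when $k=4$. Andrews and Chern [5] refined it further. Konan [9, §5] derived Schur-type companions for $k=5$, which do not track the number of odd parts. He noted that for $k\ge6$ his method leads to forbidden patterns of unbounded length, and left an explicit description open.

### New results

Throughout, $k\ge3$, $r=k-1$ and $d=k-2$.

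Let $\mathcal C_k$ be the set of partitions into odd parts, each occurring at most $k-1$ times, listed in increasing order. A *cluster* is a block of $k-1$ consecutive parts whose largest and smallest members differ by at most 2. The *cluster number* is the largest possible number of disjoint clusters.

On the Schur side, parts have two colours.

- A *light* part is a positive odd integer $x$. Its *height* is $\operatorname{ht}(x)=dx$.
- A *heavy* part is an integer $y\in\{k-1,k+1,k+3,\dots\}$. Its height is $\operatorname{ht}(y)=y$.

Parts are listed by weakly increasing height. Heights of different colours have different parities, so this is unambiguous. If $x$ is listed before $y$, let $l$ and $h$ be the numbers of light and heavy parts strictly between them in the list, and put
$$\Delta=\operatorname{ht}(y)-\operatorname{ht}(x)-2l-2dh.$$

**Definition.** The set $\mathcal S_k$ of *$k$-Schur partitions* is defined by the following conditions, for every $x$ listed before $y$.

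- **(LL)** If both are light and $l=k-3$, then $y-x\ge4+2h$.
- **(HH)** If both are heavy, then $y-x\ge 2k-2$.
- **(LH)** If $x$ is light and $y$ is heavy, then $\operatorname{ht}(y)-\operatorname{ht}(x)\ge2k-3$.
- **(HL)** If $x$ is heavy and $y$ is light, then $\Delta\ge3$.
- **(M)** If the colours differ and $\Delta\le2k-3$, then $x+y\pm2(h-l)$ is not an odd multiple of $k$. The sign is $+$ if $x$ is light and $-$ if $x$ is heavy.

For odd $k$, the colour of a part is just its parity. We show in Section 6 that $\mathcal S_3$ is exactly the set of Schur partitions.

For $\lambda\in\mathcal S_k$ put
$$g(\lambda)=\max\Big\{\#\{\text{parts equal to }1\},\ \ell+\frac{3r-y}{2}\Big\},$$
where $y$ is the first heavy part and $\ell$ is the number of parts before it. The second entry is omitted if there is no heavy part.

**Theorem 1.** For all $k\ge3$ and $n,a,b,j\ge0$ there is an explicit bijection between

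- the partitions of $n$ in $\mathcal C_k$ with $a+(k-1)b$ parts, cluster number $b$, and exactly $j$ parts equal to 1, and
- the partitions of $n$ in $\mathcal S_k$ with $a$ light parts, $b$ heavy parts, and $g=j$.

In particular,
$$\sum_{\lambda\in\mathcal S_k}X^{a(\lambda)+(k-1)b(\lambda)}\,Y^{g(\lambda)}q^{|\lambda|}
=\frac{1-(XYq)^k}{1-XYq}\prod_{i\ge2}\frac{1-X^kq^{k(2i-1)}}{1-Xq^{2i-1}}.\tag{2}$$

The main theorem of [1] follows by taking $k=3$ and summing over $j$ and over $a+2b=m$. The statement is stronger even for $k=3$. Call a maximal block of consecutive parts in which neighbours differ by at most 2 a *run*.

**Corollary 2.** The Schur partitions of $n$ with $a$ odd parts and $b$ even parts are in bijection with the Alladi partitions of $n$ with $a+2b$ parts and exactly $a$ runs of odd length. The bijection sends the statistic (1) to the number of 1's.

The conditions defining $\mathcal S_k$ are local.

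**Proposition 3.** A two-coloured partition that is not in $\mathcal S_k$ violates one of the five conditions within a block of at most $2k-3$ consecutive parts.

At $X=Y=1$, the product (2) also counts partitions into distinct parts not divisible by $k$. These partitions therefore have a Schur-type companion with forbidden patterns of bounded length, for every $k$. For $k\ge4$ our companions differ from those in [4, 9], since we compare parts of different colours by height rather than by size.

The proof is self-contained. We encode both sides of Theorem 1 by the same objects, subject to two different families of tests. We then move one family to the other by elementary swaps. Grouping close parts and subtracting staircases are familiar devices; compare [7, 10].

## 2. Codes and tests

Fix $n,a,b$. A *code* is a pair of integer sequences
$$0\le\mu_1\le\dots\le\mu_a,\qquad 0\le\beta_1\le\dots\le\beta_b$$
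satisfying Gordon's condition [8], $\mu_{i+d}\ge\mu_i+2$, together with
$$n=2|\mu|+2|\beta|+2ab+a+rb^2.\tag{3}$$

For $s\ge0$ put
$$c_s=\#\{i:\mu_i=s\},\qquad J_s=\#\{i:\mu_i<s\},\qquad z_s=s+J_s.$$
Gordon's condition says that $c_s+c_{s+1}\le d$ for all $s$. Hence giving $\mu$ is equivalent to giving an integer sequence with
$$0=z_0<z_1<z_2<\cdots,\qquad z_{s+2}\le z_s+k,\qquad z_s=s+a\ \text{ for large }s.\tag{4}$$
Moreover,
$$|\mu|=\sum_{s\ge1}(s+a-z_s).\tag{5}$$
Define $g(\mu,\beta)=\max\{c_0,\,r-\beta_1\}$, omitting the second entry if $b=0$.

For $v\in\mathbb Z$, $1\le t\le b$ and $s\ge0$, the *test* $T(v,t,s)$ is the condition that
$$kv-\beta_t\ \text{ does not lie in the open interval }(z_s,z_{s+1}).$$
The integers in this interval are the numbers $\mu_i+i$ with $\mu_i=s$. Thus
$$T(v,t,s)\text{ fails}\iff \mu_i=s\ \text{ and }\ \mu_i+i+\beta_t=kv\ \text{ for some }i.\tag{6}$$
Put $V=\lfloor n/k\rfloor$. By (3) and (6), every test with $v\le0$ or $v>V$ holds.

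Let $\sigma$ be an array of nonnegative integers indexed by $1\le v\le V$ and $1\le t\le b$. Write $\mathcal K(\sigma)$ for the set of codes that pass all the tests $T(v,t,\sigma(v,t))$. We need two arrays:
$$\sigma_C(v,t)=v-1,\qquad \sigma_S(v,t)=\Big\lfloor\frac{kv+t-1}{r}\Big\rfloor=v+\Big\lfloor\frac{v+t-1}{r}\Big\rfloor.$$

Both encodings use words in letters $L_c$ and $H_o$. A word has one letter at each *site* $p=0,1,2,\dots$, and all but finitely many letters are $L_0$. We number the $L$-letters from 0 and the $H$-letters from 1. The word determines $\mu$ by the rule that $c_s$ is the subscript of $L$-letter number $s$. If $H$-letter number $t$ has $s$ $L$-letters before it, we say that it is in *slot* $s$. Its site is then $s+t-1$.

## 3. Encoding $\mathcal C_k$

**Lemma 4.** The partitions of $n$ in $\mathcal C_k$ with $a+rb$ parts and cluster number $b$ are in bijection with $\mathcal K(\sigma_C)$. The number of 1's corresponds to $g(\mu,\beta)$.

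*Proof.* Let $f_p\le r$ be the multiplicity of $2p+1$. Visit $p=0,1,2,\dots$ in turn. At site $p$, let $c$ be the number of copies of $2p+1$ not yet used.

- If $c+f_{p+1}\ge r$, form a cluster from these $c$ copies and $o=r-c$ copies of $2p+3$. Write $H_o$.
- Otherwise declare these $c$ copies *free*. Write $L_c$.

This scan always takes the leftmost available cluster. Replacing the first cluster of a disjoint family by the leftmost cluster preserves disjointness. By induction, the number of $H$-letters is therefore the cluster number $b$, and there are $a$ free parts.

The word determines the partition. At site $p$, the letter $L_c$ contributes $c$ to $f_p$, while $H_o$ contributes $r-o$ to $f_p$ and $o$ to $f_{p+1}$. The words that occur are exactly those with $c\ge0$ and $0\le o\le r$ whose adjacent letters satisfy
$$H_oH_{o'}:\ o\le o';\qquad H_oL_c:\ o+c\le r;\qquad L_cH_o:\ c<o;\qquad L_cL_{c'}:\ c+c'\le d.$$
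Indeed, the first two rules say $f_{p+1}\le r$, and the last two say $c+f_{p+1}<r$. Conversely, a word obeying the rules defines multiplicities in $[0,r]$, and the scan reproduces that word by induction on $p$.

The rules are equivalent to the following two requirements.

1. We have $c_{s-1}+c_s\le d$ for all $s\ge1$.
2. The subscripts in slot $s$ increase weakly. They lie in $[c_{s-1}+1,\,r-c_s]$ if $s\ge1$, and in $[0,\,r-c_0]$ if $s=0$.

If $H$-letter number $t$ is $H_o$ in slot $s$, put $\beta_t=rs+o-J_s$. The ranges above become
$$I_0=[0,\ k-z_1],\qquad I_s=[ks-z_{s-1},\ k(s+1)-z_{s+1}]\quad(s\ge1).$$
By (4), these intervals are nonempty, disjoint, and in increasing order. So the words correspond bijectively to the pairs $(\mu,\beta)$ in which $\mu$ satisfies Gordon's condition and $\beta$ is weakly increasing with entries in $\bigcup_sI_s$.

The gap between $I_{v-1}$ and $I_v$ is the open interval $(kv-z_v,\,kv-z_{v-1})$. The entry $\beta_t$ avoids this gap exactly when $T(v,t,v-1)$ holds.

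Suppose the $i$th free part has $\tau$ clusters before it, and the $t$th cluster has $J$ free parts before it. Their sizes are, respectively,
$$2(\mu_i+\tau)+1\qquad\text{and}\qquad 2\big(\beta_t+J+r(t-1)\big)+r.\tag{7}$$
Each pair consisting of a free part and a cluster contributes 1 to exactly one $\tau$ or $J$. Summing (7) therefore gives (3).

Finally, if the word begins with an $L$-letter, then $f_0=c_0$ and every $\beta_t\ge k$. If it begins with $H_o$, then $f_0=r-o=r-\beta_1\ge c_0$. In both cases $f_0=g(\mu,\beta)$. ∎

## 4. Encoding $\mathcal S_k$

**Lemma 5.** The partitions of $n$ in $\mathcal S_k$ with $a$ light parts and $b$ heavy parts are in bijection with $\mathcal K(\sigma_S)$. This bijection preserves $g$.

*Proof.* **Step 1: words.** Place the light part $2p+1$ at site $p$. Write each heavy part uniquely as $2(dp+o)+r$ with $0\le o\le d-1$, and place it at site $p$ with *offset* $o$. The respective heights are
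$$d(2p+1)\qquad\text{and}\qquad d(2p+1)+2o+1.$$
Thus parts are listed site by site, with light parts first.

Condition (LH) says exactly that no site carries both colours. Condition (HH) says exactly that no site carries two heavy parts, and that heavy parts at adjacent sites have strictly increasing offsets.

Assume these two conditions. Write $H_o$ at a site carrying a heavy part of offset $o$. At any other site write $L_c$, where $c\ge0$ is its number of light parts. The $i$th light part is $2(\mu_i+\tau)+1$, where $\tau$ counts the heavy parts before it. Hence (LL) is exactly Gordon's condition on $\mu$, which we now also assume.

For adjacent letters $H_oL_c$ with $c\ge1$, the heavy part and the last of the $c$ light parts have $\Delta=2(d-o-c)+1$. So (HL) implies
$$o+c\le d-1\quad\text{for all adjacent letters }H_oL_c.\tag{8}$$
The case $c=0$ is automatic. For now we impose only (8) in place of (HL).

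**Step 2: codes.** Our conditions on the offsets say that, in slot $s$, they increase strictly and satisfy $0\le o<d-c_s$. Put $K_s=ds-J_s$. Then
$$K_0=0,\qquad K_{s+1}-K_s=d-c_s\ge0,\qquad K_s\to\infty.$$
So each nonnegative integer lies in exactly one interval $[K_s,K_{s+1})$.

If $H$-letter number $t$ is $H_o$ in slot $s$, put
$$\eta_t=K_s+o,\qquad \beta_t=\eta_t-(t-1).$$
For fixed $\mu$, this identifies the allowed words with all sequences $0\le\eta_1<\dots<\eta_b$, and hence with all sequences $0\le\beta_1\le\dots\le\beta_b$. The sizes of the parts are again given by (7), with $J=J_s$. We have therefore obtained a bijection onto the set of all codes.

**Step 3: condition (HL).** Put $D_{i,t}=\eta_t+i-d\mu_i$. With $\tau$ and $J$ as in (7), the height of the $t$th heavy part minus that of the $i$th light part is
$$2D_{i,t}+1+2(J-i)+2d(t-1-\tau).$$
Let $s$ be the slot of this heavy part. Note that
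$$K_{\mu_i+1}=d\mu_i+d-J_{\mu_i+1},\qquad i\le J_{\mu_i+1}\le i+d-1.$$

If the light part comes first, then $l=J-i$ and $h=t-1-\tau$. Also $\mu_i<s$, so $\eta_t\ge K_{\mu_i+1}$. Thus
$$\Delta=2D_{i,t}+1,\qquad D_{i,t}\ge1.\tag{9}$$
If the heavy part comes first, then $l=i-1-J$ and $h=\tau-t$. Also $\mu_i\ge s$, so $\eta_t<K_{\mu_i+1}$. Thus
$$\Delta=2(d-D_{i,t})+1,\qquad D_{i,t}\le d-1.\tag{10}$$
By (10), condition (HL) holds in full.

**Step 4: condition (M).** In either order, (9) and (10) show that $\Delta\le2k-3$ if and only if $0\le D_{i,t}\le d$. In either order, (7) gives
$$x+y\pm2(h-l)=2\big(\mu_i+i+\beta_t+k(t-1)\big)+k.$$
This is an odd multiple of $k$ exactly when $\mu_i+i+\beta_t=kv$ for an integer $v$. In that case $D_{i,t}=kv+t-1-r\mu_i$. This lies in $[0,d]=[0,r-1]$ exactly when $\mu_i=\sigma_S(v,t)$. By (6), condition (M) is equivalent to membership in $\mathcal K(\sigma_S)$.

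**Step 5: the statistic $g$.** By (7), $r-\beta_1=\ell+(3r-y)/2$. If the word begins with an $L$-letter, then $c_0$ is the number of 1's. If it begins with $H_o$, then there are no 1's and $c_0<d-o<r-\beta_1$. In both cases $g(\lambda)=g(\mu,\beta)$. ∎

## 5. Moving the tests

If $b=0$ or $V=0$, there are no tests and $\mathcal K(\sigma_C)=\mathcal K(\sigma_S)$. Assume $b,V\ge1$.

Call an array $\sigma$ *admissible* if, wherever these entries are defined,
$$\sigma(1,1)\in\{0,1\},\qquad \sigma(v+1,t)-\sigma(v,t)\in\{1,2\},\qquad \sigma(v,t+1)-\sigma(v,t)\in\{0,1\}.$$
Both $\sigma_C$ and $\sigma_S$ are admissible. Every admissible array satisfies $\sigma(v,t)\ge v-1$ and $\sigma(v,1)\le2v-1$.

**The swap $R(v,t,s)$.** If $z_s<kv-\beta_t<z_{s+2}$, make the replacement
$$(z_{s+1},\ \beta_t)\longmapsto(kv-\beta_t,\ kv-z_{s+1}).$$
Otherwise do nothing.

**Lemma 6.** Let $\sigma,\sigma'$ be admissible arrays that agree except that $\sigma(v,t)=s$ and $\sigma'(v,t)=s+1$. Then $R(v,t,s)$ is a bijection $\mathcal K(\sigma)\to\mathcal K(\sigma')$ that preserves $g$.

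*Proof.* Admissibility of both arrays forces the following values, whenever the cells exist:
$$\sigma(v-1,t)=s-1,\quad\sigma(v+1,t)=s+2,\quad\sigma(v,t-1)=s,\quad\sigma(v,t+1)=s+1.\tag{11}$$

Let $\mathcal Y$ be the set of codes that pass the prescribed tests at all cells other than $(v,t)$. Write $u_j=kv-\beta_j$, so that $u_1\ge u_2\ge\cdots$.

If $u_t\notin(z_s,z_{s+2})$, the code is fixed and passes both $T(v,t,s)$ and $T(v,t,s+1)$. Otherwise the swap exchanges $u_t$ and $z_{s+1}$. In that case $T(v,t,s)$ says $u_t\ge z_{s+1}$, and $T(v,t,s+1)$ says $u_t\le z_{s+1}$. So the swap is an involution that interchanges these two tests. It suffices to show that it maps $\mathcal Y$ into $\mathcal Y$ and preserves $g$.

Take a code in $\mathcal Y$ with $z_s<u_t<z_{s+2}$. Put $A=\min\{u_t,z_{s+1}\}$ and $B=\max\{u_t,z_{s+1}\}$. Then
$$z_s<A\le B<z_{s+2}\le z_s+k.\tag{12}$$

**Step 1: inequalities from the four neighbouring tests.** We claim that
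$$u_j\ge B\quad(j<t),\qquad u_j\le A\quad(j>t),\tag{13}$$
$$z_{s+3}\le A+k,\qquad B\le z_{s-1}+k\quad(\text{the latter when }s\ge1).\tag{14}$$

If $t>1$, then $u_{t-1}\ge u_t>z_s$, so $T(v,t-1,s)$ gives $u_{t-1}\ge z_{s+1}$. If $t<b$, then $u_{t+1}\le u_t<z_{s+2}$, so $T(v,t+1,s+1)$ gives $u_{t+1}\le z_{s+1}$. This proves (13).

The test $T(v+1,t,s+2)$ holds, by (11) or because $v=V$. Since $u_t+k>z_{s+2}$, it gives $u_t+k\ge z_{s+3}$. For $s\ge1$, the test $T(v-1,t,s-1)$ holds, by (11) or because $v=1$. Since $u_t-k<z_s$, it gives $u_t-k\le z_{s-1}$. By (4), the same two bounds hold with $z_{s+1}$ in place of $u_t$. This proves (14).

The swap does not change $A$ or $B$, so (12)–(14) remain true after it.

**Step 2: the result is a code with the same $g$.** By (12) and (14), the new $z$ satisfies (4). By (13), the new $\beta$ is weakly increasing. The numbers $z_{s+1}$ and $\beta_t$ change by the same amount, so (5) shows that $|\mu|+|\beta|$ is unchanged.

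Now consider $g+1=\max\{z_1,\,k-\beta_1\}$.

- Suppose $s=0$. Then $v=1$ and $g+1=\max\{z_1,u_1\}$. This equals $B$ if $t=1$, and $u_1$ if $t>1$. It is unchanged.
- Suppose $s\ge1$ and $t>1$. Then neither entry of the maximum changes.
- Suppose $s\ge1$ and $t=1$. Then $s+1=\sigma'(v,1)\le2v-1$, so $v\ge2$. By (14) and (4),
$$B\le z_{s-1}+k\le z_{2v-3}+k\le z_1+(v-1)k.$$
Thus $k-\beta_1\le B-(v-1)k\le z_1$ both before and after the swap, and $z_1$ does not change.

So $g$ is preserved. Since $g+1\le k$ before the swap, we still have $\beta_1\ge0$ after it.

**Step 3: the other tests still hold.** Take $(v',t')\ne(v,t)$. Using the values after the swap, put $s'=\sigma(v',t')$ and $w=kv'-\beta_{t'}$. We must show that $w\notin(z_{s'},z_{s'+1})$.

If $t'=t$ and $v'=v-j$ with $j\ge1$, then $s\ge1$ and $s'\ge s-1-2(j-1)$. By (14) and (4),
$$w\le B-jk\le z_{s-1}-(j-1)k\le z_{s'}.$$

If $t'=t$ and $v'=v+j$ with $j\ge1$, then $s'\le s+2+2(j-1)$. Similarly,
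$$w\ge A+jk\ge z_{s+3}+(j-1)k\ge z_{s'+1}.$$

If $t'\ne t$, the test is unaffected by the swap unless $s'\in\{s,s+1\}$. In that case (11) and the monotonicity of $\sigma$ leave four possibilities. Each is settled by (12) and (13).

- If $t'<t$ and $v'=v$, then $s'=s$ and $w\ge B\ge z_{s+1}$.
- If $t'<t$ and $v'>v$, then $w\ge B+k>z_{s+2}$.
- If $t'>t$ and $v'=v$, then $s'=s+1$ and $w\le A\le z_{s+1}$.
- If $t'>t$ and $v'<v$, then $w\le A-k<z_s$.

Hence the new code lies in $\mathcal Y$. ∎

**Proposition 7.** Let $\sigma$ be admissible. List the triples $(v,t,s)$ with $v-1\le s<\sigma(v,t)$ in increasing order of $2s-3v-t$, breaking ties lexicographically. Applying the swaps $R(v,t,s)$ in this order gives a bijection $\mathcal K(\sigma_C)\to\mathcal K(\sigma)$ that preserves $g$. Its inverse applies the same swaps in reverse order.

*Proof.* Put $\delta=\sigma-\sigma_C\ge0$. Admissibility says that $\delta(1,1)\in\{0,1\}$ and that $\delta$ increases by 0 or 1 at each step in either coordinate. We induct on $\sum\delta$. The case $\delta=0$ is trivial.

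Let $(v,t,s)$ be the last triple in the list. Then $s=\sigma(v,t)-1$, and $(v,t)$ maximises $2\delta(v,t)-v-t$ among the cells where $\delta>0$. Put $e=\delta(v,t)$.

By maximality, $\delta=e-1$ at $(v-1,t)$ and $(v,t-1)$, and $\delta=e$ at $(v+1,t)$ and $(v,t+1)$, whenever these cells exist. So lowering $\sigma(v,t)$ by 1 gives an admissible array. Its list is the original list without the last triple. Apply the induction hypothesis and then Lemma 6. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Encode a partition in $\mathcal C_k$ by Lemma 4. Apply Proposition 7 with $\sigma=\sigma_S$, and decode by Lemma 5. Each step is a bijection that preserves $n,a,b$ and $j$. Formula (2) follows because its right side counts $\mathcal C_k$ by number of parts, number of 1's, and size. ∎

**Proof of Corollary 2.** Let $k=3$. Then light means odd, heavy means even, and height equals size.

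For adjacent parts, the four inequalities say that the gap is at least 3. Conversely, if all gaps are at least 3, then $y-x\ge3(l+h+1)$ and $\Delta\ge3+l+h$ for every pair. Together with parity, this gives all four inequalities. Condition (M) then concerns only adjacent parts $x,x+3$, and says that $3\nmid 2x+3$. So $\mathcal S_3$ is the set of Schur partitions.

A cluster is a pair of neighbours in a run. The cluster number is therefore the sum of $\lfloor\text{length}/2\rfloor$ over the runs, and $a$ is the number of runs of odd length.

It remains to identify $g$ with (1). This is clear if there is no even part. Otherwise put $e=\ell+3-y/2$, where $y$ is the smallest even part.

- If $y=2$, then $e=2$.
- If $y=4$, then $e=1+[1\in\lambda]$.
- If $y\ge6$ and $\ell\le1$, then $e\le0$ unless $\lambda$ begins with $1,6$, in which case $e=1$. Here we use that $3,6$ is forbidden.
- If $\ell\ge2$ and $x$ is the smallest part, then $y\ge x+4\ell-1$. Hence $e\le(3-x)/2\le[1\in\lambda]$.

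In each case $g=\max\{[1\in\lambda],e\}$ equals (1). Now apply Theorem 1. ∎

**Proof of Proposition 3.** We use the notation of Lemma 5.

If (HH) or (LH) fails, some heavy part is within height $2d$ of an earlier part. It is then within height $2d$ of its predecessor, so two adjacent parts give a violation. Assume from now on that both conditions hold.

If (LL) fails for $x,y$, their sites differ by at most $h+1$. The $h$ heavy parts between them then occupy consecutive sites. Their offsets increase strictly, so $h\le d$, while $l=d-1$.

If (LL) holds and (HL) fails, then (8) fails, by Step 3 of Lemma 5. This gives a violation with $h=0$ and $l=c-1\le d-1$.

Finally, suppose only (M) fails, for the $i$th light part and the $t$th heavy part. Then $0\le D_{i,t}\le d$. For all indices we have
$$D_{i,t+1}\ge D_{i,t}+1,\qquad D_{i+d,t}\le D_{i,t}-d.$$
Suppose $l\ge d$ or $h\ge d$. If the light part comes first, applying (9) to $(i+d,t)$ or $(i,t-d)$, respectively, gives $D_{i,t}\ge d+1$. If the heavy part comes first, applying (10) to $(i-d,t)$ or $(i,t+d)$, respectively, gives $D_{i,t}\le-1$. Both are impossible, so $l,h\le d-1$.

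In every case some violation spans $l+h+2\le2d+1=2k-3$ consecutive parts. ∎

**Example.** Take $k=5$, $n=18$, $a=2$ and $b=1$. The bijection is as follows, with images listed by height.

| Partition in $\mathcal C_5$ | Image in $\mathcal S_5$ | $j$ |
|---|---|---|
| 1, 1, 1, 1, 3, 11 | 4, 3, 11 | 4 |
| 1, 1, 1, 1, 5, 9 | 4, 5, 9 | 4 |
| 1, 1, 1, 1, 7, 7 | 4, 7, 7 | 4 |
| 1, 1, 1, 3, 3, 9 | 6, 3, 9 | 3 |
| 1, 1, 1, 3, 5, 7 | 6, 5, 7 | 3 |
| 1, 1, 3, 3, 3, 7 | 1, 10, 7 | 2 |
| 1, 1, 3, 3, 5, 5 | 1, 1, 16 | 2 |
| 1, 3, 3, 3, 3, 5 | 1, 12, 5 | 1 |

In the seventh row the code is $\mu=(1,1)$, $\beta=(2)$. Decoding it directly would give $8,5,5$, which violates (M). The swap $R(1,1,0)$ changes the code to $\mu=(0,0)$, $\beta=(4)$, which decodes to $1,1,16$.

**Remark.** The weight $a+(k-1)b$ can be read as Andrews' statistic for every $k$. Cut the heavy part at site $p$ with offset $o$ into $d-1-o$ copies of $2p+1$, one copy of $2p+2$, and $o$ copies of $2p+3$. This is reversible on $\mathcal S_k$: the even parts locate the $H$-letters, and the subscripts are then recovered from left to right. In the resulting ordinary partition, the number of parts plus the number of even parts is $a+db+b=a+(k-1)b$.
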